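\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Irr}{Irr}
\newcommand{\mult}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\Dt}{\widetilde{\mathbb{D}}}
\newcommand{\Et}{\widetilde{\mathbb{E}}}
\newcommand{\sh}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
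\numberwithin{equation}{section}

\begin{document}
\title[Components of Symmetric Special Multiserial Algebras]{The Stable Auslander-Reiten Components of Symmetric Special Multiserial Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the tree classes of the stable Auslander-Reiten components of symmetric special multiserial algebras, whether tame or wild. Call a polygon of the Brauer configuration thick if it has at least three germs and is not of type $\bD$. A component that contains a syzygy or cosyzygy of the simple module of a thick polygon has a tree class which we construct from the configuration. Every other infinite component has tree class $\bA_\infty$, $\bA_\infty^\infty$, $\bD_\infty$ or $\Dt_n$. Moreover, each component whose tree class is not $\bA_\infty$ contains a module coming from an associated tame algebra. It follows that stable equivalences preserve thick polygons, and that an algebra whose configuration has no 2-gons is determined, among symmetric special multiserial algebras, by its derived category.
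\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The shapes of the Auslander-Reiten components are known for several important families of algebras. An almost split sequence over a special biserial algebra has at most two non-projective middle terms (\cite{BR}), and the components in the self-injective case were determined by Erdmann and Skowro\'nski (\cite{ES}). On the wild side, Ringel proved that the regular components of a wild hereditary algebra have the form $\ZZ\bA_\infty$ (\cite{Ringel}). Erdmann, building on work of Webb, proved that all stable components of a wild block of a group algebra have tree class $\bA_\infty$ (\cite{Erdmann,Webb}).

Symmetric special multiserial algebras, or equivalently Brauer configuration algebras (\cite{BCA,Multiserial}), include both the Brauer graph algebras and the symmetric algebras with radical cube zero. Most of them are wild (\cite{TameWild}). Duffield asked in \cite{Tubes} how much of the biserial Auslander-Reiten theory survives in this setting. He introduced Green hyperwalks, showed that the periodic ones give rise to tubes, and found further tubes attached to certain 3-gons with two pendant edges, called $\bD$-triples. The remaining components were left open. The known general results on self-injective algebras cover only special situations here, such as modules of finite complexity (\cite{GZ,KZ}) and algebras of wild tilted type (\cite{EKS}).

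The aim of this paper is to treat all components. The hyperwalks that \emph{terminate} turn out to control the answer. We call a polygon \emph{thick} if it has at least three germs and is not the 3-gon of a $\bD$-triple. We write $\nu(M)$ for the number of indecomposable non-projective middle terms of the almost split sequence ending in $M$. Our first result is proved in Section~\ref{sec:Middle}.

\begin{thm*}
Let $A$ be a connected symmetric special multiserial algebra of infinite representation type.
\begin{enumerate}[label=(\alph*)]
\item If $\nu(M)\geq 3$, then either $M\cong\Omega^nS(x)$ for a unique thick polygon $x$ and a unique $n\in\ZZ$, or $\nu(M)=3$ and two of the middle terms $L$ satisfy $\nu(L)=1$.
\item A stable component containing none of these modules $\Omega^nS(x)$ has tree class $\bA_\infty$, $\bA_\infty^\infty$, $\bD_\infty$ or $\Dt_m$ with $m\geq5$.
\end{enumerate}
\end{thm*}

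The components excluded in (b) are computed in Section~\ref{sec:Thick}. Deleting the thick polygons and the $\bD$-triples cuts the configuration into graphs, which we call pieces. The tree class of the component of $S(x)$ has one arm for each germ of $x$. This arm is an infinite ray unless the piece at that germ is a tree of one of four types, and Theorem~\ref{thm:arms} describes the arm in each case.

We also locate the components which are not quasi-serial. Let $A^\flat$ be the algebra obtained by replacing each thick polygon with one truncated edge for each of its germs. It is tame, and its modules without projective summands restrict to $A$-modules.

\begin{thm*}
Let $A$ be a connected wild symmetric special multiserial algebra. Then every stable component is a tube, or has the form $\ZZ\bA_\infty$, or contains the restriction of an $A^\flat$-module. If there are no $\bD$-triples, then this module can be taken to be a string module.
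\end{thm*}

The first theorem recognises the simple modules of thick polygons inside the stable category. In Section~\ref{sec:Stable} we deduce the following.

\begin{thm*}
Let $A$ and $A'$ be connected symmetric special multiserial algebras of infinite representation type.
\begin{enumerate}[label=(\alph*)]
\item A triangle equivalence between their stable categories induces a bijection $x\mapsto x'$ of thick polygons with $|x|=|x'|$, and it sends $S(x)$ to some $\Omega^nS(x')$.
\item If the configuration of $A$ has no 2-gons, then every stable equivalence of Morita type from $A$ to $A'$ is a Morita equivalence composed with a power of $\Omega$. In particular, $A$ and $A'$ are then derived equivalent only if they are isomorphic.
\end{enumerate}
\end{thm*}

Part (b) contrasts with Brauer graph algebras, whose derived and stable equivalence classes are typically large (\cite{OZ,LCLX}). Derived equivalences between Brauer configuration algebras that make use of 2-gons are constructed in \cite{AZ}.

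The proofs rest on the cones of irreducible morphisms. We show that a morphism into a branch point of a component is, in most cases, determined by its cone (Proposition~\ref{prop:unique}). We also show that when the syzygies of an irreducible morphism change from surjective to injective, the cone can be taken to lie on a Green hyperwalk (Lemma~\ref{lem:flip}). Several ingredients are adapted from earlier work. Following injectivity and surjectivity along syzygies is the method of \cite{GZ,KZ}, and our length comparisons are in the style of \cite{Ringel}. Lemma~\ref{lem:kerner} is a triangulated version of Kerner's vanishing lemma for regular modules (\cite{Kerner}). The passage to $A^\flat$ is a radical embedding of the kind used in \cite{EHIS}.

\subsection{Notation}
The field $K$ is algebraically closed, of any characteristic, and modules are finite-dimensional right modules. Throughout, $A$ is the algebra of a connected Brauer configuration $\chi$, and $A$ has infinite representation type. We identify the objects of the stable category with the modules without projective summands. This category is triangulated with suspension $\Omega^{-1}$. We have $\tau=\Omega^2$, and $\uHom(M,N)$ is naturally dual to $\uHom(N,\Omega M)$. A \emph{shift} of $M$ is a module $\Omega^nM$ with $n\in\ZZ$, and $\ell(M)$ is the length of $M$. We refer to \cite{ARS} for standard Auslander-Reiten theory.

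\section{Brauer Configurations and Tree Classes}
\subsection{Brauer configuration algebras}
We use the conventions of \cite{Tubes}. A Brauer configuration has a finite set of germs, which is partitioned into polygons of size at least two. A 2-gon is called an edge. Each germ $g$ belongs to a polygon $\pi(g)$ and is attached to a vertex $\kappa(g)$. A permutation $\sigma$ cyclically orders the $\val(v)$ germs at each vertex $v$, and $v$ has a multiplicity $\mult(v)\geq1$. A vertex with $\mult(v)\val(v)=1$ is \emph{truncated}, and so are its germ and its polygon. Truncated polygons are required to be edges.

The quiver of $A$ has the polygons as vertices, with idempotents $\varepsilon_x$, and has an arrow $\alpha_g\colon\pi(g)\to\pi(\sigma g)$ for each non-truncated germ $g$. The only non-zero paths of length two are the $\alpha_g\alpha_{\sigma g}$. For all non-truncated $g\in x$, the paths $\alpha_g\alpha_{\sigma g}\cdots$ of length $\mult(\kappa(g))\val(\kappa(g))$ are equal, and they span the socle of $P(x)=\varepsilon_xA$.

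For $g\in x$, put $N_g=\alpha_gA$, or $N_g=\soc P(x)$ if $g$ is truncated. Define
\[
U_g=N_g/\soc P(x)\qquad\text{and}\qquad M_g=P(x)\Big/\sum_{h\in x\setminus\{g\}}N_h .
\]
These modules are uniserial, $N_g\cong M_{\sigma g}$, and there are exact sequences
\begin{equation}\label{eq:ses}
0\to U_g\to M_g\to S(x)\to0,\qquad 0\to S(x)\to N_g\to U_g\to0 .
\end{equation}
For a module $M$ and a non-truncated germ $g$, put $I_g(M)=M\alpha_{\sigma^{-1}g}$. This subspace is annihilated by all arrows except possibly $\alpha_g$, and $\rad M=\sum_gI_g(M)$. Hence
\begin{equation}\label{eq:soc}
\text{if $m_g\in I_g(M)$ and $\textstyle\sum_g m_g\in\soc M$, then every $m_g$ lies in $\soc M$.}
\end{equation}

\subsection{Hyperwalks between thick polygons}
A \emph{$\bD$-triple} $(x,y_1,y_2)$ consists of a 3-gon $x=\{g_0,g_1,g_2\}$ and truncated edges $y_i=\pi(\sigma g_i)$, where $\kappa(g_1)$ and $\kappa(g_2)$ have valency two and multiplicity one. The germ $g_0$ is determined by $x$, since three such edges would make $A$ representation-finite. The six germs of the triple other than $g_0$ are called \emph{inner}. A germ which is not inner for any triple is \emph{outer}. The germs of thick polygons are called \emph{legs}.

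Let $h$ be an outer germ that is not a leg. If $h$ lies in an edge $\{h,h'\}$, put $\iota h=h'$ and $e(h)=1$. If $h$ is the germ $g_0$ of a $\bD$-triple, put $\iota h=h$ and $e(h)=3$. The syzygy computation of \cite[Theorem 5.4]{Tubes} says that
\[
\Omega^{e(h)}M_h\cong N_{\iota h}\cong M_{\sigma\iota h}.
\]
Given a leg $g$, put $h_1=\sigma g$ and $h_{i+1}=\sigma\iota h_i$, and stop at the first leg $g^+=h_{k+1}$. Such a leg exists, because $\sigma\iota$ permutes the outer germs once we let $\iota$ fix the legs. For the same reason $g\mapsto g^+$ permutes the legs, and we write $g\mapsto g^-$ for its inverse. With $n(g)=e(h_1)+\dots+e(h_k)$ we have $\Omega^{n(g)}N_g\cong M_{g^+}$.

\begin{lem}\label{lem:walk}
If $h$ is outer, then $M_h$ is periodic or is a shift of $N_g$ for a leg $g$. If $h$ is inner, then $M_h$ is a shift of $S(y_1)$ for a $\bD$-triple $(x,y_1,y_2)$.
\end{lem}
\begin{proof}
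The first claim follows by considering the $\sigma\iota$-orbit of $h$. For the second, $M_h=S(y_1)$ if $h$ is the truncated germ of $y_1$, while $\Omega M_{\sigma g_1}\cong S(y_1)$ and $\Omega S(y_1)\cong M_{g_1}$.
\end{proof}

\subsection{The tree of a component}
Write the Auslander-Reiten triangle centred at an indecomposable $X$ as
\[
\Omega X\to\theta X\to\Omega^{-1}X\to X .
\]
Then $\theta$ commutes with $\Omega$, and $\theta X$ has $\nu(X)$ indecomposable summands. The multiplicity of $Y$ in $\theta X$ equals that of $X$ in $\theta Y$. We have $\theta S(x)=\bigoplus_{g\in x}U_g$. For non-truncated $g\in x$, the natural irreducible morphisms
\begin{equation}\label{eq:standard}
\Omega S(x)\to U_g\quad\text{and}\quad\Omega U_g\to S(x)\quad\text{have cones $M_g$ and $N_g$ respectively.}
\end{equation}

Let $T=T(X)$ be the rooted tree with labels $X_i$ in which the root has label $X$, and the neighbours of a vertex $i$ are labelled by the summands of $\theta X_i$, counted with multiplicity. The translation quiver $\ZZ T$ has vertices $(i,t)$, where $t$ has the parity of the distance from the root to $i$. It has an arrow $(i,t+1)\to(j,t)$ whenever $i$ and $j$ are adjacent, which we write as $i\sim j$. The modules $W_{i,t}=\Omega^tX_i$ run through the component of $X$, and $T$ is its \emph{tree class} (\cite{Riedtmann}). Note that we unfold multiple arrows, so a component of Kronecker type has tree class $\bA_\infty^\infty$.

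A \emph{leaf} of $T$ is a vertex with one neighbour. A \emph{fork} is a vertex with three neighbours, at least two of which are leaves. Any other vertex with at least three neighbours is \emph{thick}. An \emph{arm} is a maximal path whose interior vertices have two neighbours. We call $T$ \emph{wild} if the adjacency matrix of some finite subtree has an eigenvalue greater than $2$. The trees that are not wild are the Dynkin and Euclidean trees, together with $\bA_\infty$, $\bA^\infty_\infty$ and $\bD_\infty$. We use the following standard facts.

\begin{enumerate}[label=(T\arabic*)]
\item \emph{Lengths are unbounded on each component, and $T$ is not a finite Dynkin tree.} The first claim is Auslander's theorem \cite[VI.1.4]{ARS}. If $T$ were Dynkin, the component would thus be non-periodic, and $\ell$ would be additive on all but finitely many meshes of $\ZZ T$. No positive function has this property.
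\item \emph{If $\Omega X\to Y\oplus Y'\to\Omega^{-1}X\to X$ is an Auslander-Reiten triangle, then $\Omega X\to Y'$ and $Y\to\Omega^{-1}X$ have isomorphic cones.} This follows from the octahedral axiom.
\item \emph{One can assign morphisms to the arrows of $\ZZ T$ so that every mesh is an Auslander-Reiten triangle, with one irreducible morphism into the root prescribed.} For each pair of isomorphism classes of labels $Y,Y'$, lift a basis of $\Irr(\Omega Y,Y')$. These lifts are the edges of a bipartite graph, one component of which is covered by $T$. This gives the morphisms from $t=1$ to $t=0$. Complete the resulting left almost split morphisms to triangles, once for each $Y$. The new morphisms again give bases of the spaces $\Irr(Y',\Omega^{-1}Y)$, so we can iterate. The construction for $t>1$ is dual.
\end{enumerate}

\begin{lem}\label{lem:thick}
The root of $T(S(x))$ is thick if and only if the polygon $x$ is thick.
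\end{lem}
\begin{proof}
Let $|x|\geq3$ and $g\in x$. We must show that $\nu(U_g)=1$ if and only if $U_g$ is the simple module of a truncated edge. The condition is clearly sufficient. If $\nu(U_g)=1$, then \eqref{eq:standard} gives $N_g\cong\Omega^{-1}U_g$. So $U_g\cong\Omega M_{\sigma g}$, which is the sum of the $N_h$ with $h\in\pi(\sigma g)\setminus\{\sigma g\}$. Since $U_g$ is uniserial, $\pi(\sigma g)$ is an edge $\{\sigma g,h\}$ and $U_g\cong N_h$. If $h$ were not truncated, comparing the arrows that act on these modules would give $\kappa(h)=\kappa(g)$, and so $\ell(N_h)=\ell(U_g)+1$. Hence $h$ is truncated, as required.
\end{proof}

\section{Cones of Irreducible Morphisms}
Let $b$ be the root of $T$. Let $f$ be either an irreducible morphism $\Omega X_a\to X_b$ with $a\sim b$, or the morphism $0\to X_b$. We study the functor $F_f=\Coker\uHom(-,f)$. Let $\mathsf A$ be the adjacency operator of $T$, and let $e_i$ be the standard basis vectors. Define
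\[
p_{-1}=e_a,\qquad p_0=e_b,\qquad p_{n+1}=\mathsf Ap_n-p_{n-1},
\]
where we take $p_{-1}=0$ in the case of $0\to X_b$.

\begin{lem}\label{lem:layers}
Suppose that $p_m\neq0$ for $0\leq m<n$. Then $p_n\geq0$, and $\rad^nF_f/\rad^{n+1}F_f$ is the semisimple functor corresponding to $\bigoplus_i(\Omega^nX_i)^{p_n(i)}$.
\end{lem}
\begin{proof}
Choose morphisms as in (T3). Let $V$ be a finite-dimensional representation of the quiver with sources $(i,t+1)$ and sinks $(j,t)$. It defines a morphism $\bigoplus_iV_i\otimes W_{i,t+1}\to\bigoplus_jV_j\otimes W_{j,t}$. The top of the associated cokernel functor $F(V)$ corresponds to the target of this morphism.

Suppose that each map $V_i\to\bigoplus_{j\sim i}V_j$ is injective, with cokernel $V_i'$. The sum of the Auslander-Reiten triangles ending in $\bigoplus_jV_j\otimes W_{j,t}$ shows that $\rad F(V)$ is the cokernel functor of
\[
\bigoplus_jV_j\otimes W_{j,t+2}\to\bigoplus_iV'_i\otimes W_{i,t+1}.
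\]
So $\rad F(V)=F(V')$, where $V'$ is obtained from $V$ by the reflection functors at all sources. If $V$ is indecomposable and non-zero at some sink, then the injectivity hypothesis holds and $V'$ is indecomposable (\cite{BGP}). Now start from the indecomposable representation with dimension vector $p_{-1}+p_0$ and use induction.
\end{proof}

In the next two lemmas, the estimates show inductively that no $p_n$ with $n\geq0$ vanishes. So Lemma~\ref{lem:layers} applies for all $n$.

\begin{lem}\label{lem:mckay}
Let $T_0\subseteq T$ be a subtree of Euclidean type, or of type $\bD_\infty$ or $\bA^\infty_\infty$, on which $p_{-1}$ vanishes. Suppose that $b$ is a vertex of $T_0$ with the maximal number of neighbours in $T_0$. Then $p_{2k}(b)>0$ for all $k\geq0$.
\end{lem}
\begin{proof}
The tree $T_0$ is the McKay graph of a subgroup $G\subseteq\mathrm{SL}_2(\mathbb C)$, which is finite (\cite{McKay}), the diagonal torus, or its normaliser. Let $\mathsf A_0$ be its adjacency operator. The matrices $\mathsf S_n$ that describe tensoring with $\mathrm{Sym}^n\mathbb C^2$ are non-negative, and they satisfy $\mathsf S_{n+1}=\mathsf A_0\mathsf S_n-\mathsf S_{n-1}$. On $T_0$ we have $p_{n+1}=\mathsf A_0p_n-p_{n-1}+s_n$ with $s_n\geq0$. Hence, on $T_0$,
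\[
p_n=\mathsf S_ne_b+\sum_{0\leq m<n}\mathsf S_{n-1-m}s_m\geq\mathsf S_ne_b .
\]
Let $R$ be the representation at $b$. It remains to see that $R\otimes R^*$ and $\mathrm{Sym}^{2k}\mathbb C^2$ share a constituent. In type $\Et$, the first of these contains every irreducible representation of $G/\{\pm1\}$. In the other types $R$ is induced from the diagonal subgroup, which has index at most two. So $R\otimes R^*$ contains every character that is trivial on this subgroup, and the middle monomial of $\mathrm{Sym}^{2k}\mathbb C^2$ affords such a character.
\end{proof}

By (T1), such a subtree always exists when $p_{-1}=0$ and $b$ has at least three neighbours.

\begin{defn}
An edge $\{a,b\}$ of $T$ is \emph{expanding at $b$} if $b$ has at least three neighbours, and those different from $a$ do not consist of exactly two leaves. In this case we call an irreducible morphism $\Omega X_a\to X_b$ \emph{expanding}.
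\end{defn}

In particular, every edge at a thick vertex is expanding there.

\begin{lem}\label{lem:growth}
Let $f$ be expanding. Then $\sum_ip_n(i)\geq2$ for $n\geq1$. There is a finite set $J$ of vertices with $\sum_{i\in J}p_n(i)\geq1$ for all $n\geq0$, and if $T\neq\bD_\infty$ then this sum tends to infinity.
\end{lem}
\begin{proof}
If $T=\bD_\infty$, then $p_n$ is the sum of the non-leaves at distances $n,n-2,\dots$ from $b$, together with one leaf when $n$ is odd. So assume $T\neq\bD_\infty$. Define a function $d$ on $T$ by $d(b)=1$ and by the following rules on the arms at $b$.
\begin{itemize}
\item On an arm of length $q-1$ ending in a leaf, put $d=1-k/q$ at distance $k$ from $b$.
\item On an infinite arm, use the same formula for $k\leq q$, where $q=6$.
\item On any other arm put $d=1$, and put $d=\frac12$ at two further neighbours of its far end.
\end{itemize}
Put $d=0$ elsewhere. Then $\mathsf Ad\geq2d$ holds away from $b$. Each neighbour of $b$ has $d\geq\frac12$, with equality only for leaves. So the inequality holds at $b$ if there are at least four arms, or if one arm is of the third kind. Otherwise $T$ is a star with three arms, and it holds because $T$ is neither Dynkin nor $\bD_\infty$.

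The sequence $d\cdot p_n$ is therefore convex. Since $f$ is expanding, $d\cdot p_1>1=d\cdot p_0$. So the sequence increases strictly to infinity. As $d\leq1$, we may take $J$ to be the support of $d$.
\end{proof}

\begin{cor}\label{cor:distinct}
If $x$ and $y$ are thick polygons and $\Omega^nS(x)\cong S(y)$, then $x=y$ and $n=0$.
\end{cor}
\begin{proof}
We may assume $n\geq0$. By Lemmas~\ref{lem:layers} and~\ref{lem:mckay}, $\uHom(\Omega^{2k}S(x),S(x))\neq0$ for all $k\geq0$. So $S(x)$ occurs in the top of $\Omega^{2k}S(x)$ and in the socle of $\Omega^{2k+1}S(x)$, which gives $x=y$. By Lemma~\ref{lem:growth}, $\dim\uHom(\Omega^mW,S(x))$ is unbounded in $m$ for some $W$. Hence $S(x)$ is not periodic.
\end{proof}

Now let $f$ be irreducible, and let $u\colon X_b\to Z$ be the morphism to its cone. Then $u\neq0$, and $F_f$ is the subfunctor of $\uHom(-,Z)$ generated by $u$. We recall a well-known comparability property:
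\begin{equation}\label{eq:waist}
\text{for every $v\colon W\to Z$, either $v$ factors through $u$ or $u$ factors through $v$.}
\end{equation}
Indeed, pulling the triangle back along $v$ gives a factorisation of $f$. The two alternatives arise according as the first factor is a section or the second is a retraction.

\begin{prop}\label{prop:unique}
Let $f$ and $f'$ be expanding morphisms with the same cone $Z$. Suppose that the tree of $f$ is not $\bD_\infty$ and that $F_f\subseteq F_{f'}$. Then $f$ and $f'$ are isomorphic. In particular, two expanding morphisms with isomorphic cones are isomorphic if neither tree is $\bD_\infty$.
\end{prop}
\begin{proof}
Write $F=F_f$ and $F'=F_{f'}$, and use primes for the data of $f'$. Both functors have a simple top. Suppose that $F\neq F'$, so that $F\subseteq\rad F'$.

Assume that $F\subseteq\rad^nF'$ and $F\not\subseteq\rad^{n+1}F'$ for some $n\geq1$. The image of $F$ in $\rad^nF'/\rad^{n+1}F'$ is simple, whereas this layer has length at least two by Lemma~\ref{lem:growth}. An element $v$ of $\rad^nF'$ that generates a different simple subfunctor of the layer then violates \eqref{eq:waist}. Hence $F\subseteq\rad^nF'$ for all $n$.

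For each $n$, Lemma~\ref{lem:growth} provides a vertex $i\in J'$ and a morphism $v\colon\Omega^nX'_i\to Z$ outside $\rad^{n+1}F'$. Then $v$ is not in $F$, so $u$ factors through $v$. Putting $W=\bigoplus_{j\in J}X_j$, we obtain
\[
\sum_{j\in J}p_n(j)\leq\dim F(\Omega^nW)\leq\dim\uHom(\Omega^nW,\Omega^nX_i')=\dim\uHom(W,X'_i).
\]
The right side is bounded and the left side is not, which is a contradiction.

So $F=F'$, and $u$ and $u'$ factor through each other. Their sources have local endomorphism rings, so the factorising morphisms are isomorphisms. Thus the two triangles are isomorphic. The last statement follows from \eqref{eq:waist}.
\end{proof}

Vector space duality reverses the cyclic orderings of $\chi$ and exchanges the modules $M_g$ and $N_g$. So the dual statement holds for morphisms $\Omega X_b\to X_a$.

\begin{defn}
An edge $\{i,j\}$ of $T$ is \emph{Green} if some irreducible morphism $\Omega X_i\to X_j$ or $\Omega X_j\to X_i$ has as its cone a shift of a module $M_h$.
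\end{defn}

By \eqref{eq:standard}, all edges at a shift of a simple module are Green. By (T2), if one edge of an arm is Green then all of its edges are.

\begin{cor}\label{cor:green}
Suppose that $T\neq\bD_\infty$ and that a Green edge is expanding at $b$. Then $X_b$ is a shift of a simple module.
\end{cor}
\begin{proof}
By duality, we may assume that an expanding morphism $f\colon\Omega X_a\to X_b$ has a cone $Z$ which is a shift of some $M_h$. By Lemma~\ref{lem:growth}, $Z$ is not periodic. So Lemma~\ref{lem:walk} leaves two cases.

If $Z$ is a shift of $N_g$ for a leg $g$, then Proposition~\ref{prop:unique} shows that $f$ is a shift of $\Omega U_g\to S(\pi(g))$.

Otherwise $Z$ is a shift of $S(y_1)$ for a $\bD$-triple $(x,y_1,y_2)$. The middle term of the Auslander-Reiten triangle ending in $Z$ is then a shift of $S(x)$. The first morphism $f'$ of this triangle is expanding, and $F_{f'}=\rad\uHom(-,Z)\supseteq F_f$. So Proposition~\ref{prop:unique} applies again.
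\end{proof}

\section{Morphisms Between Distant Syzygies}
In this section we show that a wild component forces morphisms of large degree to factor through modules of a special form.

\begin{lem}\label{lem:kerner}
Suppose that $T(X)$ is wild, and let $M$ and $N$ be modules. Then there is an integer $c$ such that every composite $X\to\Omega^rM\to\Omega^{-s}N$ with $r,s\geq c$ is zero in the stable category.
\end{lem}
\begin{proof}
Choose a finite subtree that contains the root and has largest eigenvalue $\lambda>2$. Let $y$ be a positive eigenvector with value $1$ at the root, extended by zero. Fix $f\colon\Omega^rM\to\Omega^{-s}N$ with $r,s\geq1$, and put
\[
V(i,t)=\uHom(W_{i,t},\Omega^rM),\qquad V'(i,t)=\uHom(W_{i,t},\Omega^{-s}N).
\]
By (T3), the sequences
\begin{equation}\label{eq:mesh}
V(i,t-1)\to\bigoplus_{j\sim i}V(j,t)\to V(i,t+1)
\end{equation}
are exact in the middle, and likewise for $V'$.

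For $t\in\{0,1\}$, let $D(i,t)$ and $E(i,t)$ be the kernel and the image of $f_*\colon V(i,t)\to V'(i,t)$. For $t\geq1$, let $D(i,t+1)\subseteq V(i,t+1)$ be the image of $\bigoplus_{j\sim i}D(j,t)$. For $t\leq0$, let $E(i,t-1)\subseteq V'(i,t-1)$ be the preimage of $\bigoplus_{j\sim i}E(j,t)$. By construction, the analogue of \eqref{eq:mesh} is exact in the middle for $V/D$ when $t\geq1$, and for $E$ when $t\leq0$.

Put $h=\dim V/D$ for $t\geq0$ and $h=\dim E$ for $t\leq1$. The two definitions agree for $t\in\{0,1\}$, and $h(i,t-1)+h(i,t+1)\geq\sum_{j\sim i}h(j,t)$ on every mesh. So the function $\varphi(t)=\sum_iy_ih(i,t)$, summed over those $i$ with $(i,t)\in\ZZ T$, satisfies
\[
\varphi(t-1)+\varphi(t+1)\geq\lambda\varphi(t).
\]
If $\uHom(X,f)\neq0$, then $\varphi(0)\geq1$. One of $\varphi(\pm1)$ is at least $\frac\lambda2\varphi(0)$, and in that direction $\varphi$ continues to grow by a factor of at least $\frac\lambda2$ at each step. On the other hand,
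\[
\varphi(r)\leq\sum_iy_i\dim\uHom(X_i,M)\qquad\text{and}\qquad\varphi(-s)\leq\sum_iy_i\dim\uHom(X_i,N).
\]
This bounds $\min(r,s)$ independently of $f$.
\end{proof}

\begin{defn}
A module $M$ without projective summands is \emph{loose} if, for every thick polygon $x$, there is a vector space decomposition $M\varepsilon_x=\bigoplus_{g\in x}V_g$ with $I_g(M)\subseteq V_g$ and $V_g\alpha_h=0$ for $h\neq g$.
\end{defn}

Placing $V_g$ at the truncated edge that replaces $g$ exhibits a loose module as the restriction of an $A^\flat$-module. A decomposition as above exists if and only if the sum $\sum_{g\in x}I_g(M)$ is direct and the subspaces $\bigcap_{h\neq g}\Ker\alpha_h$ span $M\varepsilon_x$. So direct summands of loose modules are loose.

\begin{lem}\label{lem:factor}
Let $f\colon M\to N$ be a homomorphism between modules without projective summands. Suppose that $\uHom(S(x),f)=0$ and $\uHom(f,S(x))=0$ for all thick $x$. Then $f$ factors through a loose module.
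\end{lem}
\begin{proof}
The hypothesis says that $f$ kills $(\soc M)\varepsilon_x$ and maps $M\varepsilon_x$ into $\sum_{g\in x}I_g(N)$. Let $C_g$ be a complement of $I_g(M)\cap\soc M$ in $I_g(M)$. By \eqref{eq:soc}, we can write
\[
M\varepsilon_x=C\oplus(\soc M)\varepsilon_x\oplus\bigoplus_{g\in x}C_g .
\]
We define linear maps $f_g\colon M\varepsilon_x\to I_g(N)$ with sum $f$. On $C$, choose any such maps. On $C_g$ put $f_g=f$, and on the remaining summands put $f_g=0$. Then $f_g$ agrees with $f$ on $I_g(M)$, and it vanishes on $I_h(M)$ for $h\neq g$.

Let $L$ be obtained from $M$ by replacing $M\varepsilon_x$, for each thick $x$, with the direct sum of the spaces $V_g=M\varepsilon_x/\sum_{h\neq g}I_h(M)$. The arrow $\alpha_g$ acts as it does on $M$, starting in $V_g$ if $g$ is a leg and ending in $V_{\sigma g}$ if $\sigma g$ is a leg. Then $L$ is a loose module. The diagonal maps give a homomorphism $M\to L$, the maps $f_g$ give a homomorphism $L\to N$, and the composite is $f$.
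\end{proof}

\begin{prop}\label{prop:loose}
Suppose that $T(S(x))$ is wild for every thick polygon $x$. Then every stable component whose tree class is not $\bA_\infty$ contains a loose module.
\end{prop}
\begin{proof}
Choose $X$ in the component with $\nu(X)\geq3$, or arbitrarily if the tree class is $\bA^\infty_\infty$. By Lemmas~\ref{lem:layers} and~\ref{lem:mckay}, for every $k\geq0$ there is a morphism $f\colon\tau^kX\to\tau^{-k}X$ outside the infinite radical of the stable category. For large $k$, Lemma~\ref{lem:kerner} gives $\uHom(S(x),f)=0$ and $\uHom(S(x),\Omega f)=0$ for all thick $x$. The second map is dual to $\uHom(f,S(x))$. So $f$ factors through a loose module. For some indecomposable summand $L$ of this module, the morphism $\tau^kX\to L$ is outside the infinite radical. Hence $L$ lies in the component of $X$.
\end{proof}

\section{Almost Split Sequences with Many Middle Terms}\label{sec:Middle}
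To apply Corollary~\ref{cor:green} we need a supply of Green edges. An irreducible homomorphism between indecomposable modules is injective or surjective, and the lengths of the two modules decide which.

\begin{lem}\label{lem:flip}
Let $f\colon X\to Y$ be an irreducible homomorphism between indecomposable non-projective modules, neither of which is a shift of a simple module. Suppose that some $\Omega^nf$ is injective and another is surjective. Then there is an irreducible homomorphism $X\to Y$ whose cone is a shift of some $M_h$.
\end{lem}
\begin{proof}
We are free to replace $f$ with a shift. If $f$ is surjective with kernel $R$, then $R$ is indecomposable, and $X/R'\to Y$ splits for every non-zero submodule $R'\subseteq R$. Taking $R'=\rad R$ shows that
\begin{equation}\label{eq:top}
R\cap\rad X=\rad R\quad\text{unless $R$ is simple.}
\end{equation}

\emph{Case 1: There is no $n$ with $\Omega^nf$ surjective and $\Omega^{n-1}f$ injective.} We may then assume that $\Omega f$ is injective, while $f$ and $\Omega^{-1}f$ are surjective. If $R$ were not simple, then \eqref{eq:top} and the horseshoe lemma would make $\Omega f$ surjective. So $R=S(z)$ for a polygon $z$. The kernel of $\Omega^{-1}f$ is the non-simple module $\Omega^{-1}S(z)$. By Krause's theorem (\cite{Krause}), a non-simple kernel of an irreducible surjection between indecomposables starts an almost split sequence with indecomposable middle term. Thus $\nu(S(z))=1$. So $z$ is a truncated edge, and $R=M_h$ for its truncated germ $h$.

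\emph{Case 2: $f$ is surjective and $\Omega^{-1}f$ is injective.} Then $\Ext^1(A/\rad A,f)$ is injective, so
\begin{equation}\label{eq:coker}
\soc Y/f(\soc X)\cong\Ext^1(A/\rad A,R)\neq0 .
\end{equation}
Call an element of $\soc Y$ \emph{obstructed} if it is not in $f(\soc X)$. Since $Y$ is not simple, \eqref{eq:soc} shows that $\soc Y$ is spanned by the subspaces $I_g(Y)\cap\soc Y$. Choose an obstructed element $y\in I_g(Y)$. Put $h=\sigma g$ and $z=\pi(h)$. We proceed in three steps.

\emph{Step 1: The socle of $R$ is simple.} For each simple submodule $S\subseteq R$ there is a submodule $X_S\subseteq X$ with $f(X_S)=Y$ and $X_S\cap R=S$. Lift $y$ to $y_S\in I_g(X_S)$. Then $y_S\alpha_g\in S$. Put $L=(R\cap I_g(X))\alpha_g$. If $y_S\alpha_g=r\alpha_g$ with $r\in R\cap I_g(X)$, then $y_S-r$ is a lift of $y$ in $\soc X$, which is impossible. So $y_S\alpha_g$ spans $S$, and $S\not\subseteq L$. If there were two distinct simple submodules $S$ and $S'$, then $(y_S-y_{S'})\alpha_g$ would span a simple submodule contained in $L$. Hence $\soc R=S$ is simple. We put $s=y_S\alpha_g$.

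The same lifting procedure shows that each subspace $I_{g'}(Y)\cap\soc Y$ has an image of dimension at most one in \eqref{eq:coker}.

\emph{Step 2: We may assume that $R\subseteq N$, where $N=\Ker(P(z)\to M_h)$.} Let $\gamma\colon P(z)\to K$ take the coefficient of the socle element in the basis of paths. Then $N$ is the largest submodule of $P(z)$ with $\gamma(N\alpha_g)=0$. Choose a linear form $\mu$ on $X\varepsilon_z$ with $\mu(s)=1$ and $\mu(L)=0$. As $P(z)$ is injective, there is a homomorphism $\psi\colon X\to P(z)$ with $\gamma\psi=\mu$ on $X\varepsilon_z$.

Put $\eta(m)=\mu(m\alpha_g)$ for $m\in X$. Since $(\rad R)\alpha_g\subseteq L$, it follows from \eqref{eq:top} that $\eta$ vanishes on $R\cap\rad X$. (If $R$ is simple, then $\eta(R)=0$.) So $\eta|_R$ extends to a linear form $\eta'$ on $X$ which vanishes on $\rad X$ and is supported at $\pi(g)$. The map $m\mapsto\eta'(m)y$ is a homomorphism that factors through a simple module. Hence
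\[
f'(m)=f(m)+\eta'(m)y
\]
defines an irreducible homomorphism. Its kernel is $R'=\{r-\eta(r)y_S:r\in R\}$. This contains $s$ and satisfies $\eta(R')=0$, so $\psi(R')\subseteq N$. Now $f'$ also falls under Case 2, so Step 1 shows that $\soc R'=Ks$. Thus $\psi$ is injective on $R'$. We replace $f$ with $f'$, which does not change it on $\rad X$, and we identify $R$ with $\psi(R)$.

\emph{Step 3: $R=N$.} Suppose not. Then $\soc(P(z)/R)$ contains both $\soc(N/R)$ and the class of $\psi(y_S)\notin N$. So the space \eqref{eq:coker} has dimension at least two, and there is an obstructed element in $I_{g'}(Y)$ for some $g'\neq g$. As in Step 1, this gives
\begin{equation}\label{eq:second}
s\in I_{g'}(X)\alpha_{g'}\qquad\text{and}\qquad s\notin I_{g'}(R)\alpha_{g'} .
\end{equation}

Let $R\subseteq R''\subseteq P(z)$. Since $f$ is irreducible and factors through the pushout along $R\to R''$, the identity of $R$ extends to a homomorphism $X\to R''$ or to a homomorphism $R''\to X$. For $R''=N$ the first option is impossible, because $s=y_S\alpha_g$ and $\gamma(N\alpha_g)=0$. For $R''=R+N_h$ the first option would give $s=r\alpha_{g'}+n\alpha_{g'}$, with $r\in I_{g'}(R)$ and $n\in N_h$. Here $n\alpha_{g'}\in N\cap N_h=Ks$, while $\gamma(N_h\alpha_{g'})=0$. So $n\alpha_{g'}=0$, contradicting \eqref{eq:second}.

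Thus the identity of $R$ extends to homomorphisms $N\to X$ and $R+N_h\to X$. As $N\cap(R+N_h)=R$, they combine to a homomorphism $\rad P(z)\to X$. Its composite with $\psi\colon X\to\rad P(z)$ is injective on the socle, and so is an automorphism. Therefore $X\cong\Omega S(z)$, contrary to our hypothesis.

Hence $R=N$, and the cone of $f$ is $\Omega^{-1}N=M_h$, as required.
\end{proof}

\begin{thm}\label{thm:middle}
Let $X$ be an indecomposable non-projective module. The root of $T(X)$ is thick if and only if $X\cong\Omega^nS(x)$ for a thick polygon $x$, and then $x$ and $n$ are unique. A stable component containing no such module has tree class $\bA_\infty$, $\bA^\infty_\infty$, $\bD_\infty$ or $\Dt_m$ with $m\geq5$.
\end{thm}
\begin{proof}
The listed trees are the non-Dynkin trees without thick vertices. So by Lemma~\ref{lem:thick} and Corollary~\ref{cor:distinct}, it suffices to show that if $T=T(X)$ has a thick root, then $X$ is a shift of a simple module.

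\emph{Case 1: $T$ has a Green edge.} The arm containing this edge either has a thick end or joins a leaf to a fork. In the second situation, Corollary~\ref{cor:green} shows that the fork is labelled by a shift of a simple module. Its third arm is then Green and has a thick end. So in either situation some thick vertex meets a Green edge. By Corollary~\ref{cor:green} its label is a shift of a simple module, and so all of its arms are Green. Any two thick vertices are joined by a sequence of arms with thick ends. By induction, the root is labelled by a shift of a simple module.

\emph{Case 2: $T$ has no Green edge.} We derive a contradiction. No label is a shift of a simple module, so $\ell$ is additive on all meshes.

We first show that $T$ is finite. Let $i\sim j$, and apply Lemma~\ref{lem:flip} to $\Omega X_i\to X_j$ and to $X_j\to\Omega^{-1}X_i$. The shifts of these two morphisms cannot all be injective, nor all be surjective, since $\ell(\tau^nX_i)$ would then be strictly monotone on $\ZZ$. So either $\ell(\Omega^nX_j)>\ell(\Omega^{n\pm1}X_i)$ for all $n$, in which case we call $j$ \emph{larger} than $i$, or the same holds with $i$ and $j$ exchanged.

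Suppose that $i$ has a larger neighbour. By additivity, the sum of $\ell(\Omega^nX_k)$ over its other neighbours $k$ is less than $\ell(\Omega^{n\pm1}X_i)$. So these neighbours are all smaller. Each of them satisfies $\ell(\Omega X_k)+\ell(\Omega^{-1}X_k)\geq\ell(X_i)$. If there were two of them, summing over $n=\pm1$ would give $2\ell(X_i)<2\ell(X_i)$. Thus a vertex with a larger neighbour has at most one other neighbour, and this is smaller. It follows that $T$ is a star whose arms descend from the root. Lengths cannot descend forever, so $T$ is finite.

Let $y$ be a positive eigenvector of $T$, with eigenvalue $\lambda\geq2$. The positive function $\varphi(t)=\sum_iy_i\ell(W_{i,t})$ satisfies $\varphi(t-1)+\varphi(t+1)=\lambda\varphi(t)$. If $\lambda=2$ then $\varphi$ is constant, contrary to (T1). So $\ell(\Omega^nW)$ grows exponentially in at least one direction, where $W=\bigoplus_iX_i$. We will show that it grows at most linearly.

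Call a module $Z$ \emph{small} if $\dim\uHom(Z,\Omega^nW)$ is bounded for $n\in\ZZ$. Small modules are closed under shifts, cones and summands, and periodic modules are small. We claim that $S(x)$ is small for every thick $x$. No label of $T(S(x))$ is a shift of a label of $T$. So the functors represented by the labels of either tree turn the meshes of the other into short exact sequences.

If $T(S(x))$ is Euclidean, then $\dim\uHom(-,W\oplus\Omega W)$ is a non-negative additive function on $\ZZ T(S(x))$. It is bounded by the argument just used for $\lambda=2$. If $T(S(x))$ is wild, take $c$ as in Lemma~\ref{lem:kerner} with $M=N=W$. A non-zero morphism $S(x)\to\Omega^rX_i$ stays non-zero after composition with a suitable irreducible morphism $\Omega^rX_i\to\Omega^{r-1}X_j$. Iterating this contradicts Lemma~\ref{lem:kerner} if $r\geq c$. So $\uHom(S(x),\Omega^rW)=0$ for $r\geq c$. The same follows for all $r$, since every morphism $S(x)\to\Omega^{r-1}X_i$ factors through $\Omega^r\theta X_i$. This proves the claim.

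For each leg $g$, the summand $U_g$ of $\theta S(\pi(g))$ is now small, and so is $N_g$ by \eqref{eq:ses}. By Lemma~\ref{lem:walk}, the modules $M_h$ and $N_h$ are small for all outer germs $h$. If a polygon $z$ has an outer germ, then \eqref{eq:ses} shows that
\[
\dim\uHom(S(z),\Omega^{n+2}W)-\dim\uHom(S(z),\Omega^nW)
\]
is bounded. So $\dim\uHom(S(z),\Omega^nW)=O(|n|)$. Any other polygon is an edge $y_1$ of a $\bD$-triple $(z,y_1,y_2)$, and the same estimate holds for it because $S(y_1)$ is a summand of $\theta S(z)$. Hence the socle of $\Omega^nW$ grows at most linearly, and so does its length. This is the desired contradiction.
\end{proof}

\section{Components Arising from Thick Polygons}\label{sec:Thick}
Delete from $\chi$ all thick polygons and all $\bD$-triples, together with the vertices of the inner germs. The connected components of the remaining graph are the \emph{pieces} of $\chi$. A piece may be a single vertex. The legs and the $\bD$-triples of a piece are those attached to its vertices. A piece is \emph{multiplicity-free} if all of its vertices have multiplicity one.

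A vertex of a tree $T$ which is labelled by a shift of $S(x)$, with $x$ thick, has one arm for each $g\in x$. This is the arm that begins with the corresponding shift of $U_g$. The following theorem therefore constructs $T(S(x))$ recursively.

\begin{thm}\label{thm:arms}
Let $g$ be a germ of a thick polygon $x$, and let $\Pi$ be the piece with leg $g$. Suppose that $\Pi$ has $E$ edges. Then the arm of $g$ is infinite, except in the following cases.
\begin{enumerate}[label=(\Roman*)]
\item $\Pi$ is a multiplicity-free tree with one leg and no $\bD$-triple. The arm has length $E$ and ends in a leaf.
\item $\Pi$ is a multiplicity-free tree with two legs $g,g'$ and no $\bD$-triple. The arm has length $E+1$ and ends in a shift of $S(\pi(g'))$, where it is the arm of $g'$.
\item $\Pi$ is a multiplicity-free tree with one leg and one $\bD$-triple. The arm has length $E+1$ and ends in a fork.
\item $\Pi$ is a tree with one leg and no $\bD$-triple, in which one vertex has multiplicity two and all others have multiplicity one. The arm has length $2E+1$ and ends in a shift of $S(x)$, where it is again the arm of $g$.
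\end{enumerate}
\end{thm}
\begin{proof}
Let $X_0=S(x)$, $X_1=U_g$, $X_2,\dots$ be the labels along the arm.

\emph{Step 1: Gradings.} Choose positive rational numbers $a_h$ with $\mult(v)\sum_{\kappa(h)=v}a_h=2$ at every vertex $v$, and grade $A$ by $\deg\alpha_h=a_h$. Let $\sh q$ raise degrees by $q$, and put $\Sigma=\Omega^{-1}\sh1$. Almost split sequences of gradable modules are gradable (\cite{GG}). Since $\soc A$ has degree $2$, the graded Auslander-Reiten triangles begin $\Sigma^{-1}X\to\theta X\to\Sigma X$. Proposition~\ref{prop:unique} and its dual remain valid for graded modules and morphisms of degree zero, because we can replace the factorising morphisms by their components of degree zero.

Place the simple modules in degree $0$. Grade $M_h$, $N_h$ and $U_h$ as subquotients of the projective with top in degree $-1$. The morphisms $\Sigma^{-1}S(x)\to U_g$ and $\Sigma^{-1}U_g\to S(x)$ then have cones $M_g$ and $N_g\sh{-1}$. We also have $N_h\cong M_{\sigma h}\sh{a_h}$ and $\Sigma^{-e(h)}M_h\cong N_{\iota h}\sh{-1}$. Following the hyperwalk $h_1,\dots,h_k$ from $g$ gives
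\begin{equation}\label{eq:gradedwalk}
N_g\cong\Sigma^{n(g)}M_{g^+}\sh{\delta(g)},\qquad\text{where}\quad\delta(g)=\Big(\sum_{h\in H(g)}a_h\Big)-k
\end{equation}
and $H(g)=\{g,\iota h_1,\dots,\iota h_k\}$. The sets $H(g)$ of distinct legs are disjoint.

\emph{Step 2: Transporting cones.} Let $\Sigma^{-1}X'\to X$ be irreducible with cone $C$. We have the following rules.
\begin{enumerate}[label=(\roman*)]
\item If $X$ has two neighbours $X'$ and $X''$, then some irreducible morphism $\Sigma^{-1}X\to X''$ has cone $\Sigma C$. This is (T2), and it can be reversed.
\item If $X$ is a leaf, then $C=\Sigma^{-1}X\sh{-1}$. So $\Sigma^{-1}X\to X'$ has cone $\Sigma X=\Sigma^2C\sh1$.
\item If the other neighbours of $X$ are two leaves $L_1$ and $L_2$, then some irreducible morphism $\Sigma^{-1}X\to X'$ has cone $\Sigma^3C$.
\end{enumerate}
To prove (iii), use (T2) to obtain a morphism $(q_1,q_2)\colon\Sigma^{-1}X\to L_1\oplus L_2$ with cone $\Sigma C$. Let $j_k\colon\Sigma^{-2}L_k\to\Sigma^{-1}X$ complete $q_k$ to an Auslander-Reiten triangle. The cones of $(q_1,q_2)$ and of $(j_1,j_2)$ are both isomorphic to the cone of $q_1j_2$. We have $L_1\not\cong L_2$, since these are leaves. So $(j_1,j_2)$ is part of a minimal right almost split morphism. A second use of (T2) gives a morphism $\Sigma^{-3}X\to\Sigma^{-2}X'$ with cone $\Sigma C$, as required.

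\emph{Step 3: Finite arms.} Suppose that the arm has finite length $r$. By (i), there is an irreducible morphism $\Sigma^{-1}X_{r-1}\to X_r$ with cone $\Sigma^{r-1}M_g$.

If $X_r$ is a leaf or a fork, we transport this cone back to $X_0$. We obtain an irreducible morphism $\Sigma^{-1}U_g\to S(x)$ with cone $\Sigma^{2r}M_g\sh1$ or $\Sigma^{2r+1}M_g$ respectively. The natural morphism $\Sigma^{-1}U_{g^-}\to S(\pi(g^-))$ has cone $\Sigma^{n(g^-)}M_g\sh{\delta(g^-)-1}$ by \eqref{eq:gradedwalk}. So Proposition~\ref{prop:unique} and Corollary~\ref{cor:distinct} give
\begin{align}
n(g^-)&=2r,&\delta(g^-)&=2&&\text{for a leaf,}\label{eq:leaf}\\
n(g^-)&=2r+1,&\delta(g^-)&=1&&\text{for a fork.}\label{eq:fork}
\end{align}
If $X_r$ is thick, we also use the morphism $\Sigma^{-1}X_r\to X_{r-1}$ with cone $\Sigma^{1-r}N_g\sh{-1}$ given by (i). Proposition~\ref{prop:unique} and its dual show that
\[
\Sigma^{r-1-n(g^-)}S(\pi(g^-))\sh{1-\delta(g^-)}\cong X_r\cong\Sigma^{1-r+n(g)}S(\pi(g^+))\sh{\delta(g)-1},
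\]
and that $X_{r-1}$ is the corresponding shift of $U_{g^+}$. Hence
\begin{equation}\label{eq:thickend}
n(g)+n(g^-)=2r-2,\qquad\delta(g)+\delta(g^-)=2 .
\end{equation}

Put $H=H(g^-)$ in the first two cases, and $H=H(g)\cup H(g^-)$ in the third. The equations for $\delta$ hold for every choice of the $a_h$. So if $H$ contains one germ at a vertex, it contains all of them. If $h\in H$ lies in an edge, then $\sigma^{-1}h\in H$. Thus $h$ occurs in one of the hyperwalks, and $\iota h\in H$. Therefore $H$ consists of all germs at the vertices of $\Pi$. In particular, $g$ and $g^-$ are the only legs of $\Pi$, and they are equal in the first two cases.

Let $\Pi$ have $V$ vertices and $c$ $\bD$-triples. Summed over the legs of $\Pi$, the numbers $n$ add up to $2E+3c$. The numbers $\delta$ add up to $\sum_v2/\mult(v)-2E-c=2-\rho$, where
\[
\rho=2(E+1-V)+\sum_v\Big(2-\frac2{\mult(v)}\Big)+c .
\]
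All terms of $\rho$ are non-negative, so we can solve the equations.
\begin{itemize}
\item Equation \eqref{eq:leaf} gives $\rho=0$. This is type (I), with $r=E$.
\item Equation \eqref{eq:fork} gives $\rho=1$ with $c$ odd. This is type (III), with $r=E+1$.
\item Equation \eqref{eq:thickend} with $g\neq g^-$ gives $\rho=0$. This is type (II), with $r=E+1$.
\item Equation \eqref{eq:thickend} with $g=g^-$ gives $\rho=1$. This is type (IV) with $r=2E+1$, or type (III) with $r=2E+4$.
\end{itemize}

\emph{Step 4: The converse.} Let $\Pi$ have one of the types (I)--(IV), and now let $r$ be the length claimed in the theorem. By Step 3, it suffices to derive a contradiction from the assumption that $\nu(X_j)=2$ for $1\leq j\leq r$.

Let $g'$ be the second leg in type (II), the outer germ of the $\bD$-triple in type (III), and $g$ itself otherwise. Attach new truncated edges to $\Pi$ at $g$ and $g'$, and let $B$ be the resulting Brauer tree algebra. A $B$-module that has no new projective as a summand restricts to an $A$-module.

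The algebra $B$ is stably equivalent to a symmetric Nakayama algebra of Loewy length $r+2$ (\cite{RickardStable}). So the tree of the new simple $B$-module $Y_0$ at $g$ is a path with labels $Y_0$, $Y_1=U_g$, \dots, $Y_r$. Over the Nakayama algebra, an irreducible injection has a simple cone and an irreducible surjection has a non-simple cone. So an irreducible morphism of $B$-modules with a given source, or a given target, is determined by its cone. By rule (i), there are irreducible morphisms
\[
\Omega^tX_j\to\Omega^{t-1}X_{j+1}\ \text{ with cone }\Omega^{t-j-1}M_g,\qquad\Omega^{t+1}X_{j+1}\to\Omega^tX_j\ \text{ with cone }\Omega^{t+j}N_g
\]
for $j<r$, and likewise for the $Y_j$ over $B$. Since $Y_r$ is a leaf, $Y_r\cong\Omega^rN_g$ over $B$.

Let $d,d'\geq0$ be minimal with $\Omega^dN_g\cong M_{g'}$ and $\Omega^{d'}N_{g'}\cong M_g$ over $B$. Then $d=d'=2r$ in type (I), and $d+d'=2r-2$ in the other types. The modules $\Omega^iN_g$ for $0\leq i<d$ and $\Omega^{-i}M_g$ for $0<i\leq d'$ have the form $M_h$, with $h$ in an edge of $\Pi$. These modules and their projective covers are the same over $A$ and over $B$.

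We claim that $\Omega^tX_j$ is the restriction of $\Omega^tY_j$ whenever
\[
j\leq r,\qquad j+t\text{ is odd},\qquad1\leq j+t\leq d+1,\qquad1\leq j-t\leq d'+1 .
\]
This is clear for $(j,t)=(1,0)$. To pass from $(j,t)$ to $(j+1,t-1)$, put $Z=\Omega^{t-j-1}M_g$, and let $P$ be its projective cover. Up to projective summands, $\Omega^{t-1}X_{j+1}$ is the cokernel of a homomorphism $\Omega Z\to\Omega^tX_j\oplus P$. Both $Z$ and $\Omega Z$ are generated at edges of $\Pi$, so this homomorphism is $B$-linear. Thus $\Omega^tX_j\to\Omega^{t-1}X_{j+1}$ is the restriction of a morphism of $B$-modules with cone $Z$. That morphism is irreducible, since a non-trivial factorisation over $B/\soc B$ would restrict to one over $A$. Its cone shows that its target is $\Omega^{t-1}Y_{j+1}$. The passage to $(j+1,t+1)$ is dual, and the claim follows.

In type (I) we obtain $\Omega^{r-1}X_r\cong\Omega^{2r-1}N_g$. This is a module $M_h$, and $\nu(M_h)=1$ by \cite[Proposition 6.2]{Tubes}, a contradiction.

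In the other types put $t=(d-d')/2$. Then $\Omega^tY_r\cong\Omega^{d+1}N_g$ is the new simple $B$-module at $g'$. If $d$ is even, the claim gives $\Omega^tX_r\cong S(\pi(g'))$, so $\nu(X_r)\geq3$. If $d$ is odd, then $g\neq g'$, and the claim gives $\Omega^tX_{r-1}\cong U_{g'}$. So $\Omega^{-t}S(\pi(g'))$ is a neighbour of $X_{r-1}$, and it can only be $X_0$. This forces $r=2$, $t=0$, $g'\in x$ and $U_g\cong U_{g'}$. But then $S(x)$ occurs twice in $\theta U_g$, so $X_2\cong S(x)$. Both cases contradict our assumption.
\end{proof}

\begin{exam}
In the configuration of \cite[Example 4.6]{Tubes}, the only thick polygon is the 4-gon $z$. One of its legs belongs to a piece containing a cycle, and the other three pieces are single vertices $u_1,u_2,u_3$. If all $\mult(u_i)\geq3$, then the tree class of the component of $S(z)$ is a star with four infinite arms. If all $\mult(u_i)=2$, then it is the 3-regular tree with an infinite arm attached at every vertex. In both cases the modules $\Omega^nS(z)$ are the only ones with $\nu\geq4$.
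\end{exam}

By Theorem~\ref{thm:arms}, the tree $T(S(x))$ of a thick polygon is Euclidean precisely when $\chi$ consists of $x$ and pieces of type (I) with edge numbers $(1,1,1,1)$, $(2,2,2)$, $(1,3,3)$ or $(1,2,5)$. Otherwise it is wild. By \cite[Theorem 2.1]{TameWild}, a representation-infinite $A$ is tame if and only if $\chi$ is one of these configurations or has no thick polygon. In particular, $A^\flat$ is always tame. We also obtain the following, which contrasts with the case of group algebras.

\begin{cor}\label{cor:wild}
The algebra $A$ is wild if and only if some stable component has a wild tree class. In that case, the components with a wild tree class are exactly those containing $S(x)$ or $\Omega S(x)$ for a thick polygon $x$.
\end{cor}

\begin{thm}\label{thm:loose}
Suppose that $A$ is wild. Then every stable component that is neither a tube nor of the form $\ZZ\bA_\infty$ contains the restriction of an $A^\flat$-module. If $\chi$ has no $\bD$-triples, then such a component contains a string module whose interior peaks and deeps are all edges of $\chi$.
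\end{thm}
\begin{proof}
The first statement follows from Corollary~\ref{cor:wild} and Proposition~\ref{prop:loose}. If there are no $\bD$-triples, then $A^\flat$ is a product of Brauer graph algebras. So the module is the restriction of a string or band module (\cite{BR}), and its interior peaks and deeps cannot be at the new truncated edges. A band module over $A^\flat$ is $\tau$-periodic, and its syzygies are band modules. Its minimal projective resolution therefore avoids the new edges, and restricts to a periodic resolution over $A$. A periodic module lies in a tube (\cite{HPR}), so bands do not occur.
\end{proof}

\section{Stable and Derived Equivalences}\label{sec:Stable}
Let $A'$ be the algebra of a second connected Brauer configuration $\chi'$.

\begin{thm}
Let $\Phi$ be a triangle equivalence from the stable category of $A$ to that of $A'$.
\begin{enumerate}[label=(\alph*)]
\item There is a bijection $x\mapsto x'$ between the thick polygons of $\chi$ and those of $\chi'$, and there are integers $n_x$, such that $\Phi(\Omega^{n_x}S(x))\cong S(x')$. Moreover $|x|=|x'|$ and $T(S(x))\cong T(S(x'))$.
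\item If $\chi$ has no 2-gons, then all $n_x$ are equal. If in addition $\Phi$ is of Morita type, then it is a Morita equivalence composed with a power of $\Omega$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) The functor $\Phi$ commutes with $\Omega$ and $\theta$, so it preserves the rooted trees $T(X)$. By Theorem~\ref{thm:middle}, the thick polygons correspond bijectively to the $\Omega$-orbits of the modules whose tree has a thick root. Finally, $|x|=\nu(S(x))$.

(b) Now every polygon is thick, and by Theorem~\ref{thm:arms} the trees $T(S(x))$ have no leaves. Let $g\in x$ and $y=\pi(\sigma g)$. There is a subtree of type $\bA_\infty^\infty$ through the root of $T(S(x))$ that avoids the arm of $g$. Apply Lemmas~\ref{lem:layers} and~\ref{lem:mckay} to the morphism $\Omega U_g\to S(x)$. For each $k\geq0$ we obtain a non-zero composite
\[
\Omega^{2k}S(x)\to S(x)\to N_g,
\]
where the second morphism is the inclusion of the socle. Since $N_g\cong M_{\sigma g}$, this inclusion factors through $P(y)/\soc P(y)=\Omega^{-1}S(y)$. Hence $\uHom(\Omega^{2k+1}S(x),S(y))\neq0$, and by duality $\uHom(S(y),\Omega^{2k+2}S(x))\neq0$.

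So for every $m>0$ there is a non-zero morphism between $\Omega^mS(x)$ and $S(y)$ in at least one direction. If $x\neq y$, then there is no non-zero morphism between $S(x')$ and $S(y')$, and therefore $n_x\leq n_y$. The quiver of $A$ is connected and each arrow lies on an oriented cycle. Thus all $n_x$ have a common value $n$.

It follows that $\Phi\Omega^n$ sends simple modules to simple modules. By Linckelmann's theorem (\cite[Theorem 2.1]{Linckelmann}), a stable equivalence of Morita type with this property, between connected non-simple self-injective algebras, is induced by a Morita equivalence.
\end{proof}

If a configuration has no 2-gons, then every vertex of the separated quiver of its algebra meets at least three arrows. So our standing assumption of infinite representation type is automatic. Derived equivalent self-injective algebras are stably equivalent of Morita type (\cite{RickardFunctors}), and our algebras are basic. This gives the final result.

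\begin{cor}
If $\chi$ has no 2-gons, then $A$ and $A'$ are derived equivalent if and only if they are isomorphic.
\end{cor}

\end{document}
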